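# An Asymptotically Optimal Double Smeared Null Energy Condition and the Minimum Length of Magnetic Wormholes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long traversable wormholes evade the achronal averaged null energy condition, so restrictions on them must come from quantum energy inequalities. A comparison with the double smeared null energy condition (DSNEC) for a neutral scalar on Minkowski spacetime has suggested that the Maldacena–Milekhin–Popov (MMP) wormhole carries too much negative null energy. This work proves a DSNEC for the field that supports that wormhole, a charged massless Dirac field, on any static spherically symmetric background with magnetic flux $q$. The bound applies to the sphere-averaged radial null energy in every Hadamard state, includes all Landau levels, and involves no expansion in the curvature. It is optimal up to an explicit remainder, which for standard smearing functions decays faster than any power of $q$. The MMP wormhole satisfies it, and saturates it at large $q$ when the mouths are close. To first order in the backreaction, the MMP length $16r_e^3/(G_Nq)$ is then asymptotically the smallest possible for an $AdS_2\times S^2$ throat supported by this field, whatever the state and the exterior.

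**Keywords:** quantum energy inequalities; double smeared null energy condition; wormholes; Dirac field; semiclassical gravity

## 1. Introduction

A traversable wormhole has to defocus the light that passes through it, and in general relativity this requires negative null energy [1]. Quantum fields can supply such energy, but not in arbitrary amounts. The achronal averaged null energy condition excludes wormholes that act as shortcuts [2]. It does not exclude 'long' wormholes, for which the trip through the throat is slower than the trip outside. The best known example is due to Maldacena, Milekhin and Popov (MMP) [3]. Its throat carries $q$ units of magnetic flux and is held open by the Casimir energy of a charged massless fermion.

How short can a long wormhole be? The natural tools for this question are quantum energy inequalities (QEIs), whose timelike versions have long been applied to wormholes [4,5]. In four dimensions, the average of the null energy over a finite null segment has no lower bound [6]. One can either introduce a cutoff [7] or smear over both null directions. The second option is the double smeared null energy condition (DSNEC), obtained for free scalars on Minkowski spacetime in Refs. [8,9]. Fragoso and Guo [10] treat neutral fermions, also on Minkowski spacetime. The Dirac inequalities of Refs. [11–13] allow curvature, but concern the energy density along timelike curves. Ref. [14] is a recent review.

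The MMP wormhole has been compared with cutoff-dependent bounds in Refs. [15,16]. Freivogel, Kontou and Krommydas [16] also applied a two-dimensional QEI to its lowest Landau level, and found that the two sides can be of the same order. Kontou [17] then compared the throat with the scalar Minkowski DSNEC and found a violation throughout the regime of the solution. That work warned that the bound might change for the actual geometry and matter, asked for a curved-spacetime DSNEC, and proposed that it could restrict the length of the wormhole.

In this work, I settle these points for the free charged Dirac field.

1. Theorem 1 is a state-independent DSNEC on every static spherically symmetric background with magnetic flux. It determines the infimum of the smeared null energy up to a remainder that vanishes as $q\to\infty$.
2. Corollary 1 shows that the MMP wormhole obeys this bound and asymptotically saturates it. The violation found in Ref. [17] is therefore not an obstruction to the wormhole.
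3. Theorem 2 turns the bound into a lower limit on the length of the wormhole, with the sharp constant. It needs no model of the exterior and allows time-dependent states.

The reduction to Landau levels is the one used in Ref. [3], and the inequality for the lowest level is known [18–20]. The new step is the control of the infinitely many higher levels in an arbitrary state, which requires a null QEI that decays quickly with the level.

Section 2 describes the field and its states, and Section 3 proves the DSNEC. Section 4 applies it to wormholes. Section 5 discusses the scope of the results.

### Conventions

The signature is $(-,+,+,+)$ and $\hbar=c=1$. The null coordinates are $x^\pm=t\pm x$, so $\partial_-=\frac12(\partial_t-\partial_x)$; I also write $u=x^-$. Coincidence limits are denoted by $[\![\cdot]\!]$, and the trace and Hilbert–Schmidt norms by $\|\cdot\|_1$ and $\|\cdot\|_2$. For $0\le w\in C_0^\infty(\mathbb R)$, the quotient $w'^2/w$ is set to zero where $w=0$. By Taylor's theorem it is at most $2\sup|w''|$.

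## 2. The Charged Dirac Field

### 2.1. Landau Levels

Consider a massless Dirac field of unit charge on the metric

$$ds^2=a(x)^2(-dt^2+dx^2)+r(x)^2d\Omega_2^2, \tag{1}$$

with $q\ge0$ units of magnetic flux spread uniformly over the sphere. The metric and the gauge field are classical. Every Morris–Thorne metric can be put in this form.

After rescaling the spinor by $a^{1/2}r$, the Hamiltonian is $-i\sigma_3\partial_x+M\sigma_1\otimes\mathcal D$. Here $M=a/r$, and $\mathcal D$ is the Dirac operator on the unit sphere in the monopole field. The operator $\mathcal D$ has $q$ zero modes. Its other eigenvalues are $\pm\mu_n$, where $\mu_n=\sqrt{n(n+q)}$ and $n\ge1$, each with multiplicity $q+2n$ [21].

Each eigenspinor gives a two-dimensional field $\Psi=(\psi,\chi)$ with Hamiltonian

$$H=-i\sigma_3\partial_x+m(x)\sigma_1,\qquad m=\mu M. \tag{2}$$

The sign of the eigenvalue has been removed by $\chi\to-\chi$. Thus there are $q$ fields with $\mu=0$, and $2(q+2n)$ fields with $\mu=\mu_n$.

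The quantity to be bounded is

$$\mathcal T(t,x)=r^2\int_{S^2}T_{--}\,d\Omega_2 .$$

If the stress tensor is spherically symmetric, as it must be to source a spherically symmetric geometry, then $\mathcal T=4\pi r^2T_{--}$. Classically, each field contributes

$$\operatorname{Re}(\psi^*i\partial_-\psi)=\operatorname{Re}\,\psi^*\left(-i\psi'+\tfrac12m\chi\right) \tag{3}$$

to $\mathcal T$. The spin connection and the rescaling add only imaginary multiples of $|\psi|^2$, which drop out. On a time slice, the integral of (3) against a real weight $w(x)$ is the quadratic form of

$$h[w]=\tfrac12\{H,w\Pi\}-\tfrac14wm\sigma_1,\qquad \Pi=\operatorname{diag}(1,0). \tag{4}$$

### 2.2. Quantization

Let $D=\{|t-t_0|+|x-x_0|<X\}$ be a diamond with base $I=(x_0-X,x_0+X)$. I consider Hadamard states $\omega$ on $D\times S^2$. They need not be quasifree, stationary or spherically symmetric. If $I\times S^2$ lies in a Cauchy surface of a larger spacetime, every Hadamard state of that spacetime restricts to such a state.

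To define a reference state, regard $M$ as a function on an interval $J\supset I$, in one of two ways.

- **(A)** $J=\mathbb R$, and $M$ is extended smoothly from the closure of $I$ with $\inf M>0$. The extension is auxiliary and need not describe the true exterior.
- **(B)** $J=(-\pi/2,\pi/2)$ and $M=\sec x$. This is $AdS_2\times S^2$.

For $\mu\ge1$, $H$ is essentially self-adjoint on $C_0^\infty(J;\mathbb C^2)$ by Weyl's limit point criterion [22]. In case (B) this holds because, at each end, one solution of $H\Psi=0$ grows as $(\cos x)^{-\mu}$. Let $P_\pm$ be the positive and negative spectral projections of $H$.

The reference state $\omega_0$ puts each massive field in its ground state, and each massless field in the Minkowski vacuum of the coordinates $(t,x)$. It is Hadamard on $D\times S^2$ by the standard argument [23]. Its two orderings of the two-point function are bisolutions of opposite frequency, so their wavefront sets are disjoint. Since their sum is the anticommutator, they carry the two halves of its wavefront set.

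For an eigenspinor $e$, set

$$(C_e)_{\alpha\beta}(t,x;t',x')=\langle\Psi^\dagger_{e,\beta}(t',x')\Psi_{e,\alpha}(t,x)\rangle_\omega .$$

By the anticommutation relations, its restriction to the base is an operator on $L^2(I;\mathbb C^2)$ with $0\le C_e\le1$. For a massive field, the reference operator $C_e^0$ is the restriction of $P_-$.

Two Hadamard two-point functions differ by a smooth kernel [24,25]. The renormalized expectation values of $\mathcal T$ in $\omega$ and $\omega_0$ therefore satisfy

$$\mathcal T_\omega-\mathcal T_0=\sum_eT_e,\qquad T_e=\left[\!\left[\tfrac i2(\partial_--\partial_-')(C_e-C_e^0)_{11}\right]\!\right]. \tag{5}$$

The sum is the trace of a smooth kernel on $S^2\times S^2$, so it converges absolutely and uniformly on compact subsets of $D$.

## 3. Null Quantum Energy Inequalities

### 3.1. The DSNEC

Fix an integer $p\ge3$ and a smearing function $F=\gamma^{2p}$, with $\gamma\in C_0^\infty(D)$ real. It need not factorize. Define

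$$\mathcal F(u)=\int F(u+x,x)\,dx,\qquad b=\frac{M'}M,$$

$$\Lambda=\max\left\{0,\ \left(p\,\partial_x\gamma+\tfrac12b\gamma\right)^2+b'\gamma^2\right\}.$$

Let $K=\sup_J|M'|/M^2$. The symbol $\underline M$ denotes either of the following:

- the constant $\inf_JM$, which is always allowed;
- the function $M/2$, which is allowed when $\sqrt{q+1}\ge2pK$.

**Theorem 1.** *The infimum over all Hadamard states on $D\times S^2$ satisfies*

$$-\frac q{48\pi}\int\frac{\mathcal F'^2}{\mathcal F}\,du-\mathcal R[F]\ \le\ \inf_\omega\int_DF\,(\mathcal T_\omega-\mathcal T_0)\,dt\,dx\ \le\ -\frac q{48\pi}\int\frac{\mathcal F'^2}{\mathcal F}\,du, \tag{6}$$

*where*

$$\mathcal R[F]=\frac{Z_p(q)}{32}\int_D\underline M^{\,2-2p}\left(6\Lambda^p+\frac M{\underline M}\,|\partial_t^{2p}F|\right)dt\,dx,\qquad Z_p(q)=\sum_{n\ge1}\frac{q+2n}{[n(n+q)]^{p-1}}. \tag{7}$$

The sum $Z_p(q)$ is finite for every $q\ge0$. For $q\ge1$ and $p=3$ it telescopes, which gives

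$$Z_3(q)=\frac1q\sum_{n=1}^q\frac1{n^2},\qquad Z_p(q)\le\frac{\pi^2}{6q\,(q+1)^{p-3}}. \tag{8}$$

For a fixed metric and smearing function, the leading term of (6) is thus proportional to $q$, while $\mathcal R=O(q^{2-p})$. The usual exponential bump functions have smooth roots of every order. For them, (6) determines the optimal bound up to an error smaller than any power of $1/q$.

The proof treats the massless and massive fields separately. I set $t_0=0$.

### 3.2. Two-Dimensional Bound

For $\mu=0$, the component $\psi$ depends only on $u$. Its vacuum kernels on the line and on an antiperiodic circle of length $L$ are

$$C_\infty=\frac i{2\pi(u-u'+i0)},\qquad C_L=\frac i{2L\sin[\pi(u-u'+i0)/L]}.$$

For a kernel $C$ that differs smoothly from $C_\infty$, put $T[C]=[\![\frac i2(\partial_u-\partial_{u'})(C-C_\infty)]\!]$. In particular,

$$T[C_L]=-\frac\pi{12L^2}. \tag{9}$$

The next inequality is that of Flanagan, Vollick, and Fewster and Hollands [18–20]. I give their reparametrization argument in a form that covers states defined only locally.

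**Lemma 1.** *Let $U$ be a bounded open interval and $0\le w\in C_0^\infty(U)$. Over all operators $0\le C\le1$ on $L^2(U)$ with $C-C_\infty$ smooth,*

$$\inf_C\int w\,T[C]\,du=-\frac1{48\pi}\int\frac{w'^2}w\,du .$$

**Proof.** Embed $U$ in a circle of length $L>|U|$. Choose a real $\eta\in C_0^\infty(U)$ equal to $\pi/2$ near $\operatorname{supp}w$, and set

$$\tilde C=(\sin\eta)\,C\,(\sin\eta)+(\cos\eta)\,C_L\,(\cos\eta).$$

Then $0\le\tilde C\le1$, and $\tilde C=C$ near $\operatorname{supp}w$. The difference $\tilde C-C_L$ is smooth, because $[\cos(\eta(u)-\eta(u'))-1]C_L$ is smooth.

Let $w_\epsilon=w+\epsilon$, $y=\int du/w_\epsilon$ and $Y=\oint du/w_\epsilon$. The operator $k=\frac12\{w_\epsilon,i\partial_u\}$ is unitarily equivalent to $i\partial_y$. Its negative spectral projection $C^\epsilon$ has kernel $\sqrt{y'(u)y'(u')}\,C_Y(y(u),y(u'))$. Expanding near the diagonal gives

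$$T[C^\epsilon]=\frac1{24\pi}\left(\frac{w''}{w_\epsilon}-\frac{w'^2}{2w_\epsilon^2}\right)-\frac\pi{12Y^2w_\epsilon^2}. \tag{10}$$

In an eigenbasis of $k$, every term of $\operatorname{tr}k(\tilde C-C^\epsilon)$ is non-negative. Hence

$$\oint w_\epsilon T[\tilde C]\,du\ \ge\ \oint w_\epsilon T[C^\epsilon]\,du=-\frac1{48\pi}\int\frac{w'^2}{w_\epsilon}\,du-\frac\pi{12Y}.$$

As $\epsilon\to0$ we have $Y\to\infty$, and the lower bound follows.

For optimality, integrate (10) against $w$ and use $\int ww''/w_\epsilon=-\int\epsilon w'^2/w_\epsilon^2$. The last term of (10) contributes at most $\pi/(12Y)$ in modulus. By dominated convergence, $\int wT[C^\epsilon]$ tends to the stated value. ∎

### 3.3. The Higher Landau Levels

Fix $\mu=\mu_n$ and write $\underline m=\mu\underline M$, so that $\underline m\le m$. The smeared null energy corresponds to the one-particle form

$$h_F=\int dt\;e^{iHt}\,h[F(t,\cdot)]\,e^{-iHt}.$$

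If $h_F$ were positive on $P_+$, negative on $P_-$, and had no off-diagonal block, the ground state would minimize it. I will show that each of these properties fails only by an operator of small trace norm. The traces are controlled by the following estimate, in which $\operatorname{tr}(WA)$ means $\operatorname{tr}(W^{1/2}AW^{1/2})$.

**Lemma 2.** *We have $|H|\ge\mu\inf M$. For bounded, compactly supported $W\ge0$ and integers $2\le j\le2p$,*

$$\operatorname{tr}\left(W|H|^{-j}\right)\le\int W\,\underline m^{\,1-j}\,dx. \tag{11}$$

**Proof.** In the components $(\psi\pm i\chi)/\sqrt2$, the operator $H$ is off-diagonal with entries $-i(\partial_x\mp m)$. Let $S(x)=\int^xM$. Each entry has a left inverse on $C_0^\infty$ whose kernel is supported on one side of the diagonal and has modulus $e^{-\mu|S(x)-S(y)|}$ there.

With $m_0=\mu\inf M$, Young's inequality bounds the norm of these integral operators by $1/m_0$. Since $C_0^\infty$ is a core, they are the entries of $H^{-1}$, and $|H|\ge m_0$.

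The left side of (11) equals $\int W\Gamma_j$, where

$$\Gamma_j(x)=\sum_{\alpha=1}^2\big\||H|^{1-j/2}H^{-1}\delta_{x,\alpha}\big\|^2$$

and $H^{-1}\delta_{x,\alpha}\in L^2$ is a column of the kernel. The explicit kernel gives $\Gamma_2\le1/m_0$, and so $\Gamma_j\le m_0^{1-j}$. This proves the first choice of $\underline M$.

For the second choice, let $j=2l$ with $l\le p$. The kernel of $H^{-l}$ has two nonzero entries, each an integral over chains $x=y_0,y_1,\dots,y_l$. Change variables to $S_i=S(y_i)$, both in these integrals and in the $L^2$ norm over $y_l$. Since $|d\ln M/dS|\le K$, the Jacobians give a factor

$$M(y_l)^{-1/2}\prod_{i=1}^{l-1}M(y_i)^{-1}\le M(x)^{\frac12-l}\exp\Big(lK\sum_{i=1}^l|S_i-S_{i-1}|\Big).$$

Each entry is therefore dominated by $M(x)^{1/2-l}$ times a convolution of $l$ one-sided exponentials of rate $\mu-lK\ge\mu/2$. By Young's inequality, the squared $L^2$ norm of this convolution is at most $\frac12(\mu/2)^{1-2l}$. Hence $\Gamma_{2l}\le(m/2)^{1-2l}$. Odd $j$ follow from $\Gamma_j^2\le\Gamma_{j-1}\Gamma_{j+1}$. ∎

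The next lemma is the main step. It uses evolution in imaginary time, as in the integral solution of a Lyapunov equation, to write the null energy as a square minus a small error.

**Lemma 3.** *Fix $t$ and let $w=F(t,\cdot)$. There is a positive operator $N_t$ such that*

$$\pm P_\pm h[w]P_\pm\ge-P_\pm N_tP_\pm,\qquad \operatorname{tr}N_t\le\frac3{32}\int\underline m^{\,2-2p}\Lambda^p\,dx .$$

**Proof.** Let $\Psi$ have bounded positive spectral support, and write $(\psi,\chi)=e^{-sH}\Psi$ for $s\ge0$. These functions are smooth. By Lemma 2 they decay exponentially in $s$, with all derivatives, locally uniformly in $x$. They satisfy

$$\partial_s\psi=i\psi'-m\chi,\qquad\partial_s\chi=-i\chi'-m\psi .$$

Define $\zeta=-2i\psi'+m\chi+ib\psi$, so that the density (3) equals $\frac12\operatorname{Re}\psi^*\zeta$. Using $m'=bm$, substitution gives

$$(\partial_s+i\partial_x)\psi=-\zeta+ib\psi,\qquad(\partial_s-i\partial_x)\zeta=-(m^2-b')\psi .$$

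It follows that

$$(\partial_s-i\partial_x)(\psi^*\zeta)=-|\zeta|^2-ib\,\psi^*\zeta-(m^2-b')|\psi|^2. \tag{12}$$

Put $v=\gamma^p$, so that $w=v^2$, and define

$$c=v'+\tfrac12bv,\qquad \Xi=v\zeta-ic\psi,\qquad V=c^2-(m^2-b')v^2 .$$

Multiply (12) by $w$, integrate over $x$ and over $s>0$, and take the real part. Since $w'+bw=2vc$, completing the square yields

$$2\langle\Psi,h[w]\Psi\rangle=\int_0^\infty\!ds\int dx\,\left(|\Xi|^2-V|\psi|^2\right). \tag{13}$$

We have $V\le\gamma^{2p-2}(\Lambda-m^2\gamma^2)$, so the positive part $V_+$ vanishes unless $0<m^2\gamma^2<\Lambda$. Therefore

$$V_+\le\Lambda^pm^{2-2p},\qquad V_+^2/v^2\le\Lambda^pm^{4-2p}, \tag{14}$$

with quotients set to zero where $v=0$.

Simply dropping $|\Xi|^2$ in (13) would lead to a logarithmically divergent trace. Instead, integrate by parts in $s$ and use $-2\partial_s\psi=\zeta+m\chi-ib\psi$:

$$\int_0^\infty V_+|\psi|^2\,ds=\int_0^\infty s\left(\frac{V_+}v\operatorname{Re}\psi^*\Xi+mV_+\operatorname{Re}\psi^*\chi\right)ds .$$

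The integrand on the right is at most

$$|\Xi|^2+\left(\frac{s^2V_+^2}{4v^2}+\frac{smV_+}2\right)\left(|\psi|^2+|\chi|^2\right).$$

Thus $\langle\Psi,h[w]\Psi\rangle\ge-\langle\Psi,N_t\Psi\rangle$, where

$$N_t=\int_0^\infty e^{-s|H|}\left(\frac{s^2V_+^2}{8v^2}+\frac{smV_+}4\right)e^{-s|H|}\,ds .$$

By (4), this inequality extends by continuity to all positive-energy vectors in the domain of $H$. The conjugation $\Psi\mapsto\sigma_3\Psi^*$ reverses the signs of $H$ and $h[w]$ and preserves $N_t$, which gives the statement for $P_-$.

Finally, the $s$ integral gives

$$\operatorname{tr}N_t=\frac1{32}\operatorname{tr}\left(\frac{V_+^2}{v^2}|H|^{-3}\right)+\frac1{16}\operatorname{tr}\left(mV_+|H|^{-2}\right).$$

Equations (11) and (14) complete the proof. ∎

The off-diagonal block describes pair creation. This is where the smearing in time is needed.

**Lemma 4.** *The block $P_+h_FP_-$ is trace class, with*

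$$\|P_+h_FP_-\|_1\le\frac1{64}\int_Dm\,\underline m^{\,1-2p}\,|\partial_t^{2p}F|\,dt\,dx .$$

**Proof.** Between energies $E>0$ and $E'<0$, the time evolution contributes $e^{i\nu t}$ with $\nu=|E|+|E'|$. Integrate by parts $2p$ times in $t$, and write $\nu^{-2p}$ as a Laplace integral. With $W=\partial_t^{2p}F(t,\cdot)$, this gives

$$P_+h_FP_-=(-1)^p\int dt\int_0^\infty\frac{s^{2p-1}\,ds}{(2p-1)!}\;e^{iHt}B_{s,t}\,e^{-iHt},$$

$$B_{s,t}=e^{-s|H|}P_+h[W]P_-e^{-s|H|}.$$

Insert (4) and split each weight into two square roots. Apply $\|AB\|_1\le\frac12(\lambda\|A\|_2^2+\lambda^{-1}\|B\|_2^2)$, giving the weight $s$ to the factor that contains $H$, and taking $\lambda=1$ in the mass term. The result is

$$\|B_{s,t}\|_1\le\frac14\operatorname{tr}\left[|W|\,(sH^2+s^{-1})\,e^{-2s|H|}\right]+\frac18\operatorname{tr}\left[m|W|\,e^{-2s|H|}\right].$$

After the $s$ integration, the right side becomes

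$$4^{-p}\left[\left(\frac p4+\frac1{4p-2}\right)\operatorname{tr}\left(|W||H|^{1-2p}\right)+\frac18\operatorname{tr}\left(m|W||H|^{-2p}\right)\right].$$

Now use (11), $\underline m\le m$, and $4^{-p}\left(\frac p4+\frac1{4p-2}+\frac18\right)\le\frac1{64}$ for $p\ge3$. ∎

**Proposition 1.** *In every Hadamard state, the massive fields together satisfy*

$$\int_DF\sum_{e\ \mathrm{massive}}T_e\;dt\,dx\ge-\mathcal R[F].$$

**Proof.** Consider one field, and extend $C=C_e$ by zero to $L^2(J;\mathbb C^2)$. Let $\varrho$ be the Fourier transform of an even probability density in $C_0^\infty(\mathbb R)$, and set $h_\epsilon=\varrho(\epsilon H)h_F\varrho(\epsilon H)$. This operator is trace class by (4) and (11).

For small $\epsilon$, finite propagation speed gives $h_\epsilon=1_Ih_\epsilon1_I$, where $1_I$ is the indicator function of $I$. Thus $\operatorname{tr}h_\epsilon(C-P_-)$ is the integral $\int_DFT_e$ with the smooth kernel in (5) mollified in both time arguments. It converges to $\int_DFT_e$ as $\epsilon\to0$.

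Decompose the trace into blocks:

$$\operatorname{tr}h_\epsilon(C-P_-)=\operatorname{tr}(P_+h_\epsilon P_+C)-\operatorname{tr}\big(P_-h_\epsilon P_-(1-C)\big)+2\operatorname{Re}\operatorname{tr}(P_+h_\epsilon P_-CP_+).$$

The operator $\varrho(\epsilon H)$ is a self-adjoint contraction that commutes with $P_\pm$. Since $0\le C\le1$, Lemma 3 bounds the sum of the first two terms below by $-\int\operatorname{tr}N_t\,dt$. Also $\|P_-CP_+\|\le\|C-\frac12\|\le\frac12$, so the third term is at least $-\|P_+h_FP_-\|_1$. With Lemma 4,

$$\int_DF\,T_e\,dt\,dx\ge-\frac{\mu^{2-2p}}{64}\int_D\underline M^{\,2-2p}\left(6\Lambda^p+\frac M{\underline M}|\partial_t^{2p}F|\right)dt\,dx .$$

Summing over the $2(q+2n)$ fields at each level gives (7). ∎

**Proof of Theorem 1.** A massless field contributes $\int\mathcal F\,T_e\,du$ to the smeared null energy. Lemma 1 for these $q$ fields and Proposition 1 for the rest give the lower bound.

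For the upper bound, take the quasifree state that agrees with $\omega_0$ except that each of the $q$ massless components $\psi$ has the kernel $C^\epsilon$ of Lemma 1, with $w=\mathcal F$. Its two-point function differs smoothly from that of $\omega_0$, so it is Hadamard. Then let $\epsilon\to0$. ∎

## 4. Restrictions to Long Wormholes

### 4.1. The Wormhole of Maldacena, Milekhin and Popov

To leading order, the throat of Ref. [3] is

$$ds^2=r_e^2\left[\frac{-d\tau^2+d\sigma^2}{\cos^2\sigma}+d\Omega_2^2\right],\qquad\rho=\tan\sigma. \tag{15}$$

This is case (B), with $(\tau,\sigma)$ in place of $(t,x)$ and with $K=1$. For $1\ll|\rho|\ll\ell/r_e$, it is matched to two nearly extremal mouths by

$$\tau=\frac{t_{\rm ext}}\ell,\qquad\phi\equiv\frac{r-r_e}{r_e}\simeq\frac{r_e}\ell\,|\rho|. \tag{16}$$

Light crosses the throat in exterior time $\pi\ell$, and $\ell$ is called the length of the wormhole.

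On this background, Theorem 1 becomes an absolute inequality. With reflecting boundary conditions for the massless fields, the ground state is $SL(2,\mathbb R)$ invariant. Its renormalized stress tensor along $AdS_2$ is then proportional to the metric, so its radial null energy vanishes [3,26]. The massless components $\psi$ have the kernel $C_{2\pi}$ in that state. Equations (5) and (9) therefore give $\mathcal T_0=q/(48\pi)$, and

$$\int_DF\,\mathcal T_\omega\,d\tau\,d\sigma\ge-q\,\mathcal B[\mathcal F]-\mathcal R[F],\qquad\mathcal B[w]\equiv\frac1{48\pi}\int\left(\frac{w'^2}w-w\right). \tag{17}$$

For $F=f_+(x^+)^2f_-(x^-)^2$, the factorized form used in Ref. [17], this reads

$$\int d^2x^\pm\,f_+^2f_-^2\,\mathcal T_\omega\ge-\frac q{12\pi}\int f_+^2\,dx^+\int\left(f_-'^2-\tfrac14f_-^2\right)dx^--2\mathcal R[F]. \tag{18}$$

In the MMP state, the higher levels are in their ground state. The $j$th massless field follows a closed magnetic field line of coordinate length $L_j\ge\pi$, and is in the vacuum on that circle. By (9),

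$$\mathcal T_{\rm MMP}=\frac q{48\pi}-\sum_{j=1}^q\frac\pi{12L_j^2}\ \ge\ -\frac q{16\pi}. \tag{19}$$

Equality holds in the limit $L_j=\pi$, where the distance between the mouths is negligible compared with $\ell$. This agrees with Equation (5.27) of Ref. [3], where the length in that limit is found to be

$$\ell_*=\frac{16r_e^3}{G_Nq}. \tag{20}$$

### 4.2. Saturation of the DSNEC

Fix a smooth non-increasing function $\theta$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $\rho_c\ge1$, define

$$\vartheta=\theta(|\rho|/\rho_c)^3,\qquad w_c=\vartheta^2\cos^2\sigma .$$

An integration by parts gives $\int[\partial_\sigma(\vartheta\cos\sigma)]^2d\sigma=\int w_c\,d\sigma+\int(\partial_\rho\vartheta)^2d\rho$. Hence

$$\mathcal B[w_c]=\frac1{16\pi}\int w_c\,d\sigma+\frac1{12\pi}\int(\partial_\rho\vartheta)^2d\rho\le\frac1{32}\left(1+\frac{c_1}{\rho_c}\right), \tag{21}$$

where $c_1=\frac{16}{3\pi}\int_1^2[(\theta^3)']^2$.

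**Corollary 1.** *The MMP stress tensor (19) satisfies (17) for every admissible $F$, even with $\mathcal R$ omitted. If all $L_j=\pi$, then for every $\varepsilon>0$ there is an $F$ for which the ratio of the left side of (17) to the right side exceeds $1-\varepsilon$ for all sufficiently large $q$.*

**Proof.** The support of $\mathcal F$ lies in an interval of length $\pi$. Wirtinger's inequality for $\sqrt{\mathcal F}$ gives $\int\mathcal F'^2/\mathcal F\ge4\int\mathcal F$. Therefore $-q\mathcal B[\mathcal F]\le-\frac q{16\pi}\int\mathcal F$, and the first claim follows from (19).

For the second claim, take $F=f(\tau)w_c(\sigma)$. Here $f$ is the sixth power of a bump function, has unit integral, and is narrow enough that $F$ is supported in a diamond. Then $\mathcal F$ is an average of translates of $w_c$, so the Cauchy–Schwarz inequality gives $\mathcal B[\mathcal F]\le\mathcal B[w_c]$.

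The left side of (17) is $-\frac q{16\pi}\int w_c$, and $\int w_c\to\pi/2$ as $\rho_c\to\infty$. By (21), the right side is at least $-\frac q{32}(1+c_1/\rho_c)-\mathcal R[F]$. Choose first $\rho_c$ and then $q$ large, using (8). ∎

This also explains the violation found in Ref. [17]. For null smearing lengths $\delta^\pm$, the Minkowski bound on $T_{--}$ scales as $-1/[\delta^+(\delta^-)^3]$. The leading term of (18) scales as $-B/(\delta^-)^2$, where $B=q/(2r_e^2)$ is the magnetic field. It is larger in magnitude by a factor $B\delta^+\delta^-$.

By the upper bound in Theorem 1, there are states that come arbitrarily close to this term. Hence no bound independent of $q$ can hold for the charged field, even on a diamond much smaller than the curvature radius. What the Minkowski estimate misses is the degeneracy of the lowest Landau level.

### 4.3. The Minimum Length

Now consider any wormhole with the throat (15) and flux $q$, and let $r=r_e(1+\phi)$ describe the spherically symmetric part of the backreaction. The null–null Einstein equation is $r\nabla_-\nabla_-r=-4\pi G_Nr^2T_{--}$. As in Ref. [3], I work to first order in $\phi$, with the stress tensor evaluated on (15). Allowing further matter that obeys the null energy condition, this equation becomes

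$$\sec^2\sigma\;\partial_-\left(\cos^2\sigma\,\partial_-\phi\right)\le-\frac{G_N}{r_e^2}\,\mathcal T_\omega. \tag{22}$$

The rate at which the throat opens at each end is measured by

$$\kappa_\pm(\tau)=-\int_{\pm\rho>0}\partial_\rho(\vartheta^2)\,\partial_\rho\phi\;d\rho .$$

This is a normalized average of the outward slope of $\phi$ over $\rho_c\le\pm\rho\le2\rho_c$. If that range lies in the matching region, then (16) gives $\kappa_\pm=r_e/\ell$.

**Theorem 2.** *Let $q\ge35$ and $\rho_c\ge1$. Suppose that*

*(a) the Dirac field is in a Hadamard state, and each slice $\{\tau=\text{const},\ |\rho|<4\rho_c\}\times S^2$ lies in a Cauchy surface of the spacetime;*

*(b) on $|\rho|\le2\rho_c$, the function $\phi$ satisfies (22) and is bounded for all $\tau$, together with its first derivatives.*

*Then, with constants $c_1,c_2$ that depend only on $\theta$,*

$$\limsup_{\tau_1\to\infty}\frac1{\tau_1}\int_0^{\tau_1}\frac{\kappa_++\kappa_-}2\,d\tau\ \le\ \frac{G_Nq}{16r_e^2}\left(1+\frac{c_1}{\rho_c}+\frac{c_2}{q^2}\right). \tag{23}$$

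**Proof.** Fix a smooth real function $f_1$ supported in $[-\frac13,\frac13]$ with $\int f_1^6=1$. Take $p=3$ and

$$\gamma=(\cos\sigma)^{1/6}f_1(\tau\sec\sigma)\,\theta(|\rho|/\rho_c),\qquad F=\gamma^6 .$$

Then $\int F\,d\tau=w_c$.

The support of $F$ lies in the diamond with base $|\rho|<4\rho_c$. To see this, put $y=\pi/2-|\sigma|$. On the support, $y\ge\operatorname{arccot}(2\rho_c)\ge11/(24\rho_c)$, whereas $\operatorname{arccot}(4\rho_c)\le1/(4\rho_c)$. The diamond thus extends at least to $|\tau|=5y/11$, while $|\tau|\le y/3$ on the support.

Next, the remainder is bounded uniformly in $\rho_c$. On the support, $\sec\sigma\le\sqrt5\,\rho_c$ and $|\tau|\sec\sigma\le\frac13$. Differentiating $\gamma$ and using $b=\tan\sigma$ then gives

$$\Lambda^3+|\partial_\tau^6F|\le c'\sec^5\sigma,$$

with $c'$ independent of $\rho_c$. Since $q\ge35$, we may take $\underline M=\frac12\sec\sigma$. The integrand of (7) is then $O(\sec\sigma)$, and its support has width $O(\cos\sigma)$ in $\tau$. By (8),

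$$\mathcal R[F]\le\frac{c_2}{32q}. \tag{24}$$

Now superpose time translates, $F_1=\int_0^{\tau_1}F(\tau-\tau_0,\sigma)\,d\tau_0$. This function equals $w_c$ for $\frac13\le\tau\le\tau_1-\frac13$. It vanishes outside $[-\frac13,\tau_1+\frac13]$, and its derivatives are bounded independently of $\tau_1$.

By (a), we can apply Proposition 1 to each translate of $F$, and Lemma 1 to the massless fields on each slice of constant $\tau$. Together they give

$$\int F_1\,\mathcal T_\omega\,d\tau\,d\sigma\ge-\tau_1\big(q\,\mathcal B[w_c]+\mathcal R[F]\big)-O(1), \tag{25}$$

where $O(1)$ denotes terms that stay bounded as $\tau_1\to\infty$.

Finally, integrate the left side of (22) against $F_1$, and integrate by parts once. By (b), the result is

$$\frac14\int_0^{\tau_1}\!d\tau\int d\sigma\;\partial_\sigma(\vartheta^2)\cos^2\sigma\,(\partial_\tau\phi-\partial_\sigma\phi)+O(1)=\frac14\int_0^{\tau_1}(\kappa_++\kappa_-)\,d\tau+O(1).$$

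Here the $\partial_\tau\phi$ term is a bounded boundary term, and $\cos^2\sigma\,\partial_\sigma=\partial_\rho$. Combining this with (22), (25), (21) and (24) proves (23). ∎

For a static wormhole matched to its mouths by (16), the theorem gives

$$\ell\ \ge\ \frac{16r_e^3}{G_Nq}\left(1+\frac{c_1}{\rho_c}+\frac{c_2}{q^2}\right)^{-1}. \tag{26}$$

At fixed gauge coupling $r_e^2\propto G_Nq^2$, so $\ell_*/r_e$ is of order $q$. We may then take $\rho_c=\sqrt q$ inside the matching region, and (26) becomes $\ell\ge\ell_*\,[1-O(q^{-1/2})]$. The MMP solution attains $\ell_*$, so the constant $16$ cannot be increased.

For a time-dependent throat with $\kappa_\pm>0$, Jensen's inequality gives the same lower bound for the instantaneous length $r_e/\kappa_\pm(\tau)$, averaged over $\tau$ and over the two ends.

## 5. Discussion

For the field that supports the MMP wormhole, the DSNEC holds on every static spherically symmetric background, and its optimal form at large flux is set by the lowest Landau level. Ref. [3] neglects the higher levels because their Casimir energy is small. Proposition 1 shows that they cannot supply appreciable negative null energy in any Hadamard state.

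The MMP wormhole therefore does not violate the DSNEC. With nearby mouths, it has asymptotically the most negative null energy that the throat allows. A similar saturation by Casimir energy is known for two-dimensional conformal fields [27]. Here it means that neither a different state nor a different connection between the mouths can shorten a persistent wormhole at leading order. For $N_f$ flavors, the right sides of (17) and (23) are multiplied by $N_f$.

The results have definite limits. Theorem 1 concerns the average over the sphere and treats the gauge field as a background, so it is not a QEI for an interacting theory. On a general metric (1) it is a difference inequality, and I have evaluated the reference term only on $AdS_2\times S^2$. The remainder is valid at all scales, but is not expected to be optimal for smearing lengths below the magnetic length. Theorem 2 holds to first order in the backreaction, and does not constrain a throat that opens only briefly. Extending Lemma 3 to time-dependent backgrounds, and including the dynamics of the gauge field, are natural next steps.
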